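\documentclass[doublecol]{epl2}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}

\title{How Slowly Do Small Worlds Synchronize?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Simulations indicate that among Watts-Strogatz networks of equal average path length, small worlds synchronize slowest. Here we prove this effect for directed networks and show that it grows without bound with the network size $N$. At any fixed average path length $\ell>2$, regular and random networks synchronize in bounded time, whereas the time needed by the slowest small world diverges as a power of $N$. The exponent is $1/2$ for $2<\ell<3$ and $4m/(4m+1)$ for $2m+1\le\ell<2m+3$, $m\ge1$. Unless $\ell$ is an odd integer, we also obtain the exact asymptotic height, position and shape of the peak. The proof rests on an error bound for the mean field synchronization rate, and we locate the threshold at which that approximation fails. The peak law holds for phase oscillators as well as pulse-coupled neurons.
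}

\begin{document}

\maketitle

Coupled oscillators synchronize in systems as different as neural circuits, laser arrays and power grids \cite{SynchBook,Arenas}. Much is known about which topologies permit synchrony, and small worlds, which combine strong clustering with short paths \cite{WS}, do well in this respect \cite{BP}. A network that is able to synchronize may still take too long for this to matter, so the time scale is a question of its own.

Grabow, Hill, Grosskinsky and Timme \cite{GHGT} addressed it by simulating directed Watts-Strogatz networks of $N=1000$ nodes. They observed that randomness accelerates synchronization at fixed in-degree, that small worlds are slowest at fixed average path length, and that no generic ensemble is fastest in the small world regime. Later work extended the simulations \cite{GGT11} and derived a mean field formula for the Laplacian spectrum \cite{GGT12,GGKT15}, which was tested numerically but has no error bound. Rigorous results for related undirected models concern the bulk of the spectrum \cite{MO}, mixing times at fixed mean degree \cite{Durrett,ABL} and distances \cite{BR}. To our knowledge it has remained open whether the slowdown at fixed path length survives in large networks, and how strong it is.

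In this Letter we answer both questions. At fixed average path length the synchronization time has a peak in the small world regime whose height diverges as a power of $N$, while both ends of the ensemble stay bounded. For path length $4$, the main case of \cite{GHGT}, the height is asymptotically $0.556\,N^{4/5}$ in units of the inverse coupling strength. On the way we prove the mean field formula for the rate and find where it breaks down. We also show that, for in-degrees between $\ln N$ and $N$ in order of magnitude, no ensemble is fastest at intermediate randomness.

Consider $N$ identical Kuramoto oscillators,
\begin{equation}
\frac{d\theta_i}{dt}=\omega+J\sum_j P_{ij}\sin(\theta_j-\theta_i),
\end{equation}
where $J>0$, $P_{ij}=1/k$ if there is a link with tail $j$ and head $i$, and $P_{ij}=0$ otherwise. The nodes lie on a ring with distance $|i-j|$, and the in-degree $k\le N/3$ is even. Each node has $k$ \emph{neighbors}, $0<|i-j|\le k/2$, and $n=N-1-k$ \emph{remote} nodes. Initially it receives a link from every neighbor, which defines the matrix $R$. Each link is then cut independently with probability $q$. The cut links of each head are reattached to distinct, uniformly chosen remote tails and become \emph{shortcuts}.\footnote{This implements the rule of \cite{GHGT} that double edges and self-loops are avoided. In \cite{GGT11,GGT12} a cut link may also return to a vacated ring position, which affects a fraction $O(k/N)$ of the cut links. We do not treat that variant.} The rows of $P$ are thus independent.

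Let $z_1,\dots,z_{N-1}$ be the eigenvalues of $I-P$ that remain after the trivial zero is removed. As in \cite{GHGT}, linearization about synchrony defines the synchronization time
\begin{equation}
\tau=\frac1{J\gamma},\qquad \gamma=\min_b\Real z_b .
\end{equation}
Let $d$ be the length of the shortest directed path between two distinct nodes ($d=N$ if there is none), $L$ its average over all pairs, and $\mathcal C$ the clustering coefficient \cite{Fagiolo}. With $\av\cdot$ denoting the ensemble average, the small world regime of \cite{GHGT} is
\begin{equation}
\frac{\av{L(q,k)}}{L(0,k)}<0.5,\qquad
\frac{\av{\mathcal C(q,k)}}{\mathcal C(0,k)}>0.85 .\label{sw}
\end{equation}
Both $k$ and $q$ may depend on $N$, and limits refer to $N\to\infty$. Since rare realizations never synchronize, we describe the typical $\tau$: asymptotic statements about random quantities hold in probability. The letters $c,C$ denote positive constants independent of $N$, and $A\asymp B$ means $cB\le A\le CB$.

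We begin with networks of given in-degree. The mean $\av P$ is a symmetric circulant matrix, and the nontrivial eigenvalues of $I-\av P$ are
\begin{equation}
\mu_\nu=(1-q)(1-\kappa_\nu)+q\Big(1+\frac{1+k\kappa_\nu}{n}\Big),
\end{equation}
where $\kappa_\nu=\frac2k\sum_{j=1}^{k/2}\cos(2\pi\nu j/N)$ and $\mu_\nu=\mu_{N-\nu}$. Let $1\le\nu\le N/2$. If $k\nu\le N$, the inequality $1-\cos y\ge2y^2/\pi^2$ on $[0,\pi]$ gives $1-\kappa_\nu\ge\frac23(k\nu/N)^2$. Otherwise $1+k\kappa_\nu\le1/\sin(\pi\nu/N)<k/2$, so $\kappa_\nu<1/2$. As $(1+k\kappa_\nu)/n\ge-1/2$, it follows that
\begin{equation}
\mu_\nu\ge\tfrac12\max\big\{q,\min\{1,(k\nu/N)^2\}\big\}.\label{mulow}
\end{equation}
Put $\mu=\min_\nu\mu_\nu$. Because $\kappa_\nu$ decreases for $\nu\le N/k$, expanding $\kappa_1$ for $k=o(N)$ yields
\begin{equation}
\mu\sim q+\frac{\pi^2(k+1)(k+2)}{6N^2}.\label{mf}
\end{equation}
This is the leading order of the mean field rate of \cite{GGT12,GGKT15}. Its accuracy turns out to be controlled by
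\begin{equation}
\varepsilon=\Big(\frac{\ln N}{k}+\frac{\ln N}{k^2\sqrt\mu}\Big)^{1/2}.
\end{equation}
\emph{There is an absolute constant $C_0$ such that, with probability at least $1-1/N$,}
\begin{equation}
1-C_0\varepsilon\le\frac\gamma\mu\le1+C_0\varepsilon\ln N ,\label{rate}
\end{equation}
\emph{where the lower bound requires $C_0\varepsilon\le1$ and the upper bound $C_0\varepsilon\ln N\le1$.}

A bound on $\|P-\av P\|$ would not suffice, since one shortcut already changes $P$ by about $1/k$ in norm, and we will need $\mu\ll1/k$. We therefore measure the disorder relative to the mean Laplacian, an idea from spectral sparsification \cite{SS,Cohen}. Let $H$ be the restriction of $I-\av P$ to vectors with zero sum. Let $G=H^{-1/2}$, extended by zero on constant vectors, and $E=G(P-\av P)G$. Since $I-P$ annihilates constants, the $z_b$ are the eigenvalues of
\begin{equation}
M=H^{1/2}(I-E)H^{1/2}
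\end{equation}
on the zero-sum subspace. For each coordinate vector $e_i$ we have $\|Ge_i\|^2=g:=N^{-1}\sum_\nu\mu_\nu^{-1}$, and (\ref{mulow}) gives
\begin{equation}
g\le C+\frac CN\int_0^\infty\!\frac{d\nu}{\mu+(k\nu/N)^2}\le\frac{Ck\varepsilon^2}{\ln N}.\label{g}
\end{equation}
Let $\xi_{ij}$ indicate that the link from $j$ to $i$ is cut, and let $T_{ij}$ be its new tail. Then $E=\sum(Y_{ij}-\av{Y_{ij}})$, summed over all ring links, with
\begin{equation}
Y_{ij}=k^{-1}\xi_{ij}\,Ge_i(e_{T_{ij}}-e_j)^{\mathsf T}G .
\end{equation}

First suppose that the tails are drawn with replacement, and call the resulting sum $E'$. Its terms are independent, centered, and at most $B=4g/k$ in norm. By translation invariance, both $\sum\av{Y_{ij}Y_{ij}^{\mathsf T}}$ and $\sum\av{Y_{ij}^{\mathsf T}Y_{ij}}$ are at most $(4qg/k)G^2$ as quadratic forms, and centering only decreases them. Their norms are thus at most $V=8g/k$, because $\mu\ge q/2$. The matrix Bernstein inequality \cite[Theorem 1.6]{Tropp} states that under these conditions
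\begin{equation}
\Pr(\|E'\|\ge u)\le2N\exp\Big(\frac{-u^2/2}{V+Bu/3}\Big).
\end{equation}
By (\ref{g}), this is at most $2N^{1-cy}$ for $u=y\varepsilon$, $y\ge1$, $\varepsilon\le1$. The mean of a convex function of a sum of sampled vectors is no larger without replacement than with replacement \cite{Hoeffding,GN}. Applying this row by row, given the $\xi_{ij}$, we obtain
\begin{equation}
\Pr\big(\|E\|\ge(y+1)\varepsilon\big)\le\av{(\|E'\|/\varepsilon-y)_+}\le1/N
\end{equation}
for a large enough constant $y$. From now on assume $\|E\|\le\eta:=(y+1)\varepsilon$ and take $C_0\ge 2(y+1)$.

If $M\psi=z\psi$ with $\|\psi\|=1$, then $z=\phi^*(I-E)\phi$ for $\phi=H^{1/2}\psi$, and $\|\phi\|^2\ge\mu$. Hence
\begin{equation}
\Real z\ge(1-\eta)\mu,\qquad |z|\le\frac{1+\eta}{1-\eta}\Real z,\label{sector}
\end{equation}
which contains the lower bound in (\ref{rate}). Since $M$ is not normal, we use traces for the upper bound. Write $(I-E)^{-1}=I+F$, so that $\|F\|\le\eta'=\eta/(1-\eta)$, and put $w=\lfloor1/(3\eta')\rfloor$. Expanding $\tr M^{-w}=\tr[H^{-1}(I+F)]^w$ and applying H\"older's inequality for Schatten norms to each term gives
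\begin{equation}
\frac{|\tr M^{-w}-\tr H^{-w}|}{\tr H^{-w}}\le(1+\eta')^w-1<\frac12 .
\end{equation}
Thus $N(\min_b|z_b|)^{-w}\ge\mu^{-w}/2$ and $\gamma\le(2N)^{1/w}\mu$. For large enough $C_0$ this proves (\ref{rate}).

For instance, if $N^{1/3+c}\le k=o(N)$, then $\varepsilon\ln N\to0$ for all $q$, and $1/(J\tau)$ is given by (\ref{mf}). To leading order this is the monotonic speedup reported in \cite{GHGT}.

Does the mean field formula also hold for sparse networks? It does not. \emph{If $N^{-1/2}\le q\le q_0$ for a constant $q_0<1$, and $qk^4=o(\ln^2N)$, then}
\begin{equation}
J\tau\ge c\,\Big(\frac{\ln N}{qk^2}\Big)^2,\label{sparse}
\end{equation}
\emph{and hence $\gamma/\mu\to0$.} The cause is long stretches of the ring without shortcuts, a mechanism known from undirected networks \cite{Monasson,Durrett,ABL}.

To prove (\ref{sparse}), take $w=\lfloor\ln N/(8k|\ln(1-q)|)\rfloor$. The assumptions imply $w/k\to\infty$, and the ring contains at least $\sqrt N/\ln N$ disjoint arcs of $w$ nodes. Independently, each arc keeps all its incoming links with probability $(1-q)^{kw}\ge N^{-1/8}$. With probability tending to one, at least $N^{1/4}$ arcs are therefore intact. On such an arc the principal submatrix of $I-P$ is that of $I-R$. The test vector given by the distance to the complement of the arc has squared norm at least $w^3/12$ and quadratic form at most $(w+k)k^2/8$. So this symmetric submatrix has an eigenvalue at most $3k^2/w^2$. As $P$ is nonnegative,
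\begin{equation}
N^{1/4}e^{-3tk^2/w^2}\le\tr e^{t(P-I)}\le1+Ne^{-t\gamma}.
\end{equation}
Choosing $t$ to make the left side equal to $2$ gives $\gamma\le13k^2/w^2$ for large $N$, which is (\ref{sparse}).

For $k\gg\ln N$ and $q$ in this range, the two results meet at $qk^4\asymp\ln^2N$. Well above this threshold a network is asymptotically at least as fast as mean field theory predicts, and well below it the network is slower by a diverging factor. At fixed $k$ and $0<q<1$, where (\ref{mf}) predicts a finite limit, $\tau$ grows at least as $\ln^2N$.

We now turn to our main result, on ensembles of fixed average path length $\ell>2$. Suppose that $\ell$ is not an odd integer, and define the integer $m\ge0$ by $2m+1<\ell<2m+3$. Put $\bar m=\max\{m,1\}$, let $a=2$ for $m=0$ and $a=2+1/m$ for $m\ge1$, and let
\begin{equation}
f(x)=\begin{cases}2+e^{-2x},&m=0,\\ 2m+1+e^{-x}+e^{-(m+2)x},&m\ge1.\end{cases}
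\end{equation}
Let $x_\ell>0$ be the unique solution of $f(x)=\ell$, and define $q_*$, $k_*$ and $\tau_*$ by
\begin{equation}
(q_*k_*^a)^{\bar m}=x_\ell N,\quad
\frac{\pi^2k_*^2}{3N^2}=aq_*,\quad
J\tau_*=\frac{2}{(2+a)q_*}.
\end{equation}
Explicitly,
\begin{equation}
q_*=\Big[x_\ell^{2/\bar m}\Big(\frac{\pi^2}{3a}\Big)^{a}\Big]^{1/(2+a)}N^{-\beta},
\end{equation}
so that $\tau_*\asymp N^\beta$, with
\begin{equation}
\beta=\frac12\ \ (m=0),\qquad\beta=\frac{4m}{4m+1}\ \ (m\ge1).\label{beta}
\end{equation}

\emph{(i) Every sequence $(q,k)$ with $\av L\le\ell+o(1)$ has $\tau\le(1+o(1))\tau_*$. Moreover, $\tau/\tau_*\to0$ if $q/q_*$ tends to $0$ or $\infty$, and $\tau$ is bounded for $q=0$ and $q=1$.}

\emph{(ii) Let $k(q)$ be the smallest in-degree with $\av L\le\ell$. If $q/q_*\to s\in(0,\infty)$, then $k(q)/k_*\to s^{-1/a}$, $\av L\to\ell$, the networks lie in the small world regime (\ref{sw}), and}
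\begin{equation}
\frac{\tau}{\tau_*}\to\frac{2+a}{2s+a\,s^{-2/a}}.\label{profile}
\end{equation}

The right side of (\ref{profile}) has its unique maximum, equal to $1$, at $s=1$. For $\ell=4$ we have $m=1$, $a=3$ and $e^{-x_\ell}+e^{-3x_\ell}=1$, so $x_\ell\approx0.3822$. The slowest ensemble then has
\begin{equation}
\begin{gathered}
q_*\approx0.719\,N^{-4/5},\qquad k_*\approx0.810\,N^{3/5},\\
J\tau_*\approx0.556\,N^{4/5}.
\end{gathered}
\end{equation}

The proof requires two facts about path lengths. Write $\rho=qk^2$. For a uniformly chosen pair of nodes and all $q$ and $k$,
\begin{equation}
\Pr(d\le2m+2)\le C\,\frac{k+k\rho^m+\rho^{m+1}}{N}.\label{ball}
\end{equation}
Furthermore, if $q/q_*\to s$ and $k/k_*\to\sigma$ with $s,\sigma\in(0,\infty)$, then
\begin{equation}
\av L\to f(x),\qquad x=x_\ell\,(s\sigma^a)^{\bar m}.\label{Llimit}
\end{equation}

To see (\ref{ball}), note that a given shortcut is present with probability $p=qk/n$. Any $w$ given shortcuts are present with probability at most $p^w$. Indeed, different heads are independent, and for a common head the probability is $\prod_{b<w}q(k-b)/(n-b)$. Follow a shortest path backwards from its end $i$. If it has $r$ shortcuts, these separate $r+1$ segments of ring links, some possibly empty. For bounded path length, each nonempty segment has $O(k)$ possible endpoints and each shortcut contributes a factor $np=qk$. With $h$ nonempty segments the expected number of nodes reached is thus
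\begin{equation}
O\big((qk)^rk^h\big),\qquad h\le\min\{r+1,\,2m+2-r\}.\label{count}
\end{equation}
This is $O(k\rho^r)$ for $r\le m$ and $O(\rho^{m+1})$ for $r>m$, which gives (\ref{ball}).

Under the assumptions of (\ref{Llimit}), $q\to0$, $k=o(N)$, and both $k$ and $\rho$ grow as powers of $N$. For $m\ge1$ we have $k\rho^m/N\to x$ and $qk\asymp N^{(1-2m)/(4m+1)}\to0$. For $m=0$ we have $\rho/N\to x$ and $qk\asymp N^{1/4}$. We count paths by Poisson approximation, as was done for other small world models in \cite{BR}.

Fix nodes with $|i-j|>10k$ and an integer $r\ge1$ with $k\rho^{r-1}=O(N)$. A \emph{route} is a sequence of $r$ potential shortcuts with heads $u_b$ and tails $v_b$ that meets two conditions. Firstly, with $v_0=i$ and $u_{r+1}=j$, we require $0<|v_{b-1}-u_b|\le k$ for $1\le b\le r+1$. Secondly, $i,v_1,\dots,v_{r-1},j$ are pairwise more than $10k$ apart, which excludes only a fraction $O(k/N)$ of the sequences. The length of a route is $r+\sum_b\lceil2|v_{b-1}-u_b|/k\rceil$. Asymptotically there are $k^{r+1}N^{r-1}$ routes of length $2r+1$. There are $r+1$ times as many of length $2r+2$, since any one segment may take two steps. Let $I_\alpha$ indicate that all shortcuts of route $\alpha$ are present, so $\av{I_\alpha}=p^r$. Let $W=\sum I_\alpha$, summed over routes of length at most $D$. Then $\lambda=\av W$ satisfies
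\begin{equation}
\lambda\sim\frac{k\rho^r}{N}\times\begin{cases}1,&D=2r+1,\\ r+2,&D=2r+2.\end{cases}\label{lambda}
\end{equation}

Call two routes adjacent if they share one of their nodes $u_b,v_b$ ($1\le b\le r$). Families of routes with no adjacency between them depend on disjoint rows of $P$ and are independent. Let $\delta$ be the maximum over $\alpha$ of $\sum\av{I_{\alpha'}}$, summed over $\alpha$ and its adjacent routes $\alpha'$. Let $\Delta=\sum\av{I_\alpha I_{\alpha'}}$, summed over ordered pairs of distinct adjacent routes. For such a dependency graph, the Chen-Stein bound \cite[Theorem 1]{AGG} and Suen's inequality \cite[Theorem 3]{Janson} state that
\begin{gather}
|\Pr(W=0)-e^{-\lambda}|\le\lambda\delta+\Delta,\label{CS}\\
\Pr(W=0)\le\exp\Big(-\min\Big\{\frac{\lambda^2}{8\Delta},\frac{\lambda}{6\delta},\frac\lambda2\Big\}\Big).\label{Suen}
\end{gather}

A given node belongs to a fraction $O(1/k)$ of the routes. Hence $\delta=O(\lambda/k)$, and adjacent pairs without a common shortcut contribute $O(\lambda^2/k)$ to $\Delta$. Now fix $\alpha$ and let $\alpha'\ne\alpha$ share a shortcut with it. By the separation condition, the shortcuts of a route determine their order, so $\alpha'$ also has new shortcuts. There are $O(1)$ ways to place the shared ones in $\alpha'$. The new ones form runs of $1\le w\le r-1$ consecutive shortcuts between prescribed nodes. Each run can be chosen in $O(k^{w+1}N^{w-1})$ ways and costs a factor of at most $p^w$. It thus has weight $O(k\rho^{r-1}/N)$, which is both $O(1)$ and $O(\lambda/\rho)$. Altogether,
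\begin{equation}
\delta=O(\lambda/k),\qquad\Delta=O(\lambda^2/k+\lambda^2/\rho).\label{dD}
\end{equation}

Let $m\ge1$. In (\ref{count}), paths with $r<m$, with $r=m$ and an empty segment, or with $r>m$ reach $O(k\rho^{m-1})$, $O(\rho^m)$ and $O(qk\cdot k\rho^m)$ nodes, respectively. All three are $o(N)$, and paths that violate the separation condition are negligible as well. Up to probability $o(1)$, therefore, $d\ge2m+1$, and for $D\in\{2m+1,2m+2\}$ the event $d\le D$ implies $W>0$ with $r=m$. Conversely, $W>0$ implies $d\le D$ unless a needed ring link is cut. Fix a shortest choice of ring links for each route. Their heads differ from all $u_b$, so the expected number of present routes with a cut ring link is $O(q\lambda)\to0$. From (\ref{lambda}), (\ref{CS}) and (\ref{dD}) we conclude that
\begin{equation}
\begin{aligned}
\Pr(d>2m+1)&\to e^{-x},\\
\Pr(d>2m+2)&\to e^{-(m+2)x}.
\end{aligned}\label{dist}
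\end{equation}

For $m=0$ we have $\Pr(d=1)=k/(N-1)\to0$, and paths of two shortcuts from $j$ to $i$ have probability at most $np^2\to0$. There remain paths of one ring link and one shortcut, for which cut ring links again matter with probability $O(q)$ only. No neighbor of $i$ receives a shortcut from $j$ with probability $(1-p)^k\to e^{-x}$. Independently, $i$ receives $(1+o(1))qk$ shortcuts, and their tails all miss the $k$ neighbors of $j$ with probability tending to $e^{-x}$. Hence $\Pr(d>2)\to e^{-2x}$.

It remains to exclude long distances, for any $m\ge0$. Consider the routes with $r=m+1$ and length $2m+3$. Condition on row $i$, which keeps at least $k/2$ ring links except with probability $e^{-ck}$. Admit only routes that begin with one of these links, and let $I_\alpha$ also require that the other $r$ ring links are uncut. Their heads are the $v_b$, so the dependency graph and (\ref{dD}) remain valid, with $\lambda\asymp k\rho^{m+1}/N$ a positive power of $N$. By (\ref{Suen}), $\Pr(d>2m+3)\le\exp(-N^c)$ for this pair. Pairs with $|i-j|\le10k$ form a fraction $o(1)$ of all pairs. They are joined within $4m+6$ steps through a distant third node, except with probability $2\exp(-N^c)$. As $d\le N$ always, we may sum the limits in $\av L=\sum_{D\ge0}\Pr(d>D)$ over $D\le2m+2$ and drop the rest. This proves (\ref{Llimit}).

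We can now prove (i). Since $\ell<2m+3$, the condition $\av L\le\ell+o(1)$ implies $\Pr(d\le2m+2)\ge c$. So by (\ref{ball}),
\begin{equation}
k+k\rho^m+\rho^{m+1}\ge cN .\label{need}
\end{equation}
In particular $k\ge cN^{1/(2m+2)}$, and either $\rho\ge1$ or $k\ge cN$. In both cases (\ref{mulow}) gives $k^2\sqrt\mu\ge ck$. Thus $\varepsilon\ln N\to0$, and (\ref{rate}) yields $J\tau\mu\to1$ throughout the ensemble. For $q=1$ we have $\mu\ge1/2$, and for $q=0$ we have $k\ge cN$ and thus $\mu\ge c$. So $\tau$ is bounded at both ends.

Consider any subsequence along which $J\tau_*\mu$ is bounded; if there is none, $\tau/\tau_*\to0$. By (\ref{mulow}), $q\le Cq_*$ and $k\le Ck_*$. All terms in (\ref{need}) other than $(qk^a)^{\bar m}$ are then $o(N)$, so $q\asymp q_*$ and $k\asymp k_*$. This already proves the claim for $q/q_*\to0$ or $\infty$. Along a further subsequence $q/q_*\to s$ and $k/k_*\to\sigma$. As $f$ is strictly decreasing, (\ref{Llimit}) forces $s\sigma^a\ge1$. Now (\ref{mf}) and the inequality of weighted arithmetic and geometric means give
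\begin{equation}
J\tau_*\mu\to\frac{2s+a\sigma^2}{2+a}\ge(s\sigma^a)^{2/(2+a)}\ge1,\label{amgm}
\end{equation}
which completes (i).

For (ii), every $\sigma>s^{-1/a}$ leads to $\av L<\ell$ for large $N$ by (\ref{Llimit}). Hence $k(q)$ exists and $\limsup k(q)/k_*\le s^{-1/a}$. Then $J\tau_*\mu$ is bounded, and we have just seen that every limit point $\sigma$ of $k(q)/k_*$ satisfies $s\sigma^a\ge1$. So $k(q)/k_*\to s^{-1/a}$. Now (\ref{Llimit}) gives $\av L\to\ell$, and (\ref{amgm}) gives (\ref{profile}). Finally, $L(0,k)\ge cN/k$ diverges. Each ring triangle survives with probability at least $1-3q$, and on average only $O(qk)=o(k)$ links change at a node. The number of possible triangles at a node, which is fixed by its total and reciprocal degree \cite{Fagiolo}, is thus asymptotically that of the ring. It follows that $\av{\mathcal C}/\mathcal C(0,k)\ge1-o(1)$, so (\ref{sw}) holds and (ii) is proved.

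At an odd integer $\ell=2m+1\ge3$ we still obtain the exponent. Apply (i) to a slightly larger path length, and (ii) to path lengths that decrease to $\ell$ slowly with $N$. This shows that the largest time compatible with $\av L\to\ell$ is $N^{4m/(4m+1)-o(1)}$.

Can some other choice of $k(q)$ make small worlds fastest? \emph{For every sequence $(q,k)$ with $k=o(N)$, however sparse,}
\begin{equation}
\gamma\le q+o(1).\label{never}
\end{equation}
At $q=1$ and $\ln N\ll k\ll N$, this and (\ref{rate}) give $J\tau\to1$. In any ensemble with $k(q)=o(N)$ and $k(1)\gg\ln N$, networks of randomness $q<1$ are therefore asymptotically slower than the fully random ones by a factor of at least $1/q$. No genericity or smoothness of $k(q)$ is needed.

To prove (\ref{never}) we may assume that $q$ converges. If the limit is $1$, then $\tr P=0$ gives $\gamma\le N/(N-1)$. Otherwise fix an even $w\ge2$, and let $P_0\le P$ contain the uncut ring links only. The probability vector $R^{w/2}e_i$ is supported on at most $wk$ nodes, so $(R^w)_{ii}\ge1/(wk)$ and $\av{\tr P_0^w}\ge(1-q)^wN/(wk)$. Each $(P_0^w)_{ii}$ is at most $1/k$ and depends only on rows within distance $wk/2$ of $i$. The variance of $\tr P_0^w$ is thus $O(N/k)$, and with probability tending to one
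\begin{equation}
\tr P^w\ge(1-q)^wN/(2wk).
\end{equation}
Now use $|e^y-1-y|\le\frac12|y|^2\max\{1,e^{\Real y}\}$ and Schur's inequality $\sum_b|1-z_b|^2\le\tr P^{\mathsf T}P=N/k$. For $t>0$ they give
\begin{equation}
\begin{aligned}
\frac{t^w}{w!}\tr P^w&\le\tr(e^{tP}-I-tP)\\
&\le e^t+\frac{t^2N}{2k}\,e^{t(1-\gamma)_+}.
\end{aligned}
\end{equation}
Take $t=w/(1-q)$, so that $e^t=o(N/k)$. With $w^w/w!\ge e^{w-1}/\sqrt w$ we find $(1-\gamma)_+\ge(1-q)(1-C\ln w/w)$. Since $w$ is arbitrary, (\ref{never}) follows.

Does the peak depend on the type of oscillator? Suppose that the mode with eigenvalue $z$ decays at a rate $\chi(z)$. Assume that $\chi$ is continuous on the disc $|z-1|\le1$, which contains all $z_b$, and positive for $z\ne0$, with the value $+\infty$ allowed. Assume also that $\chi(z)=J_{\rm eff}\Real z+o(|z|)$ near zero, with $J_{\rm eff}>0$. By (\ref{sector}), $|z_b|\sim\Real z_b$ in the ensembles of fixed path length. Hence $\min_b\chi(z_b)\sim J_{\rm eff}\gamma$ whenever $\gamma\to0$, and this minimum stays away from zero if $\gamma$ does. Thus (i) and (ii) hold with $J_{\rm eff}$ in place of $J$. The integrate-and-fire neurons with delayed inhibition studied in \cite{GHGT,TGW} are an example. Their stability matrix over one period $T$ is $(1-a_0)I+a_0P$ with $0<a_0<1$, so $\chi(z)=-T^{-1}\ln|1-a_0z|$ and $J_{\rm eff}=a_0/T$. Chaotic oscillators have $\chi(0)<0$ and are not covered.

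In summary, the slowdown of small worlds observed in \cite{GHGT} diverges with network size. It has the exponent (\ref{beta}), which increases in steps at odd path lengths, and the shape (\ref{profile}). The reason is that distances and relaxation respond to shortcuts on different scales. One route suffices to make a distance short, so a vanishing fraction of shortcuts permits a much lower in-degree at the same path length. Relaxation depends on the weight that the shortcuts carry, and this is too small to make up for the slower diffusion along the ring.

These laws are asymptotic, and we have not estimated their corrections at $N=1000$. It also remains open whether the order of (\ref{sparse}) is attained in directed networks of fixed in-degree, and how the peak changes for heterogeneous degrees or frequencies.

\end{document}
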